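\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,latexsym}
\usepackage[margin=1in]{geometry}
\newtheorem{thrm}{Theorem}[section]
\newtheorem{lemma}[thrm]{Lemma}
\newtheorem{prop}[thrm]{Proposition}
\newtheorem{cor}[thrm]{Corollary}
\numberwithin{equation}{section}
\def\P{\mathbb{P}}
\def\E{\mathbb{E}}
\def\R{\mathbb{R}}
\def\Q{\mathrm{Q}}
\def\PP{\mathrm{P}}
\def\dd{\,\mathrm{d}}
\def\En{\mathcal{E}}
\def\osc{\mathrm{osc}}
\newenvironment{pf}{\noindent\textbf{Proof:}}{\hfill$\Box$\medskip}

\begin{document}
\allowdisplaybreaks
\title{\Large\bf The maximum of branching Brownian motion in random environment: invariance principle under optimal moment and mixing conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $M_t$ be the maximal position of a branching Brownian motion whose branching rate is a stationary random function of space. Hou, Ren and Song proved an annealed invariance principle for $M_t-v^*t$ under a velocity condition, for offspring laws $(p_k)$ of finite variance and $\psi$-mixing environments. Under a velocity condition implied by theirs, we prove an invariance principle with an explicit non-random centering for every offspring law of finite mean and every environment with integrable strong mixing coefficients. This mixing rate cannot be weakened. The linear centering $v^*t$ is valid if and only if $\sum_{k>K}kp_k=o((\ln K)^{-2/3})$. For uniformly mixing environments we also characterize the offspring laws for which $M_t$ stays at logarithmic distance from the front of the linearized equation.
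\end{abstract}

\noindent\textbf{AMS 2020 Mathematics Subject Classification:} 60J80; 60K37; 60F17.

\medskip
\noindent\textbf{Keywords and Phrases:} Branching Brownian motion, random environment, invariance principle, heavy-tailed offspring law, strong mixing.

\section{Introduction}

\subsection{Background and assumptions}

In branching Brownian motion, particles follow independent Brownian paths on $\R$ and are replaced at random times by their children. Write $M_t$ for the position of the rightmost particle at time $t$. For binary branching at rate one, $M_t$ has speed $\sqrt2$, and Bramson \cite{Br} showed that the next term is of order $\ln t$. A branching rate that is random in space produces much larger fluctuations. \v{C}ern\'y and Drewitz \cite{CD} proved that the maximum of a branching random walk with i.i.d.\ rates satisfies an invariance principle on the scale $\sqrt t$. Nolen \cite{No} and Drewitz and Schmitz \cite{DS} obtained related results for random F-KPP fronts.

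We study the model of Hou, Ren and Song \cite{HRS}. The environment is a process $\xi=(\xi(x))_{x\in\R}$ with law $\P$. A particle at $x$ branches at rate $\xi(x)$, and then has $k$ children with probability $p_k$. The quenched law of the system started from one particle at $x$ is $\PP_x^\xi$, and $\P\times\PP_0^\xi$ is the annealed law. We write $(B_r,\Pi_x)$ for a Brownian motion started at $x$, and $H_y$ for its hitting time of $y$. The only conditions on the offspring law are
$$p_0=0,\qquad 1<m:=\sum_k kp_k<\infty .$$
Our basic assumption on the environment is the following.

\begin{itemize}
\item[{\bf(H1)}] $\xi$ is stationary and ergodic, its paths are uniformly H\"older continuous, and $\mathrm{ei}\le\xi\le\mathrm{es}$ for constants $0<\mathrm{ei}\le\mathrm{es}<\infty$.
\end{itemize}

We use some consequences of {\bf(H1)} from \cite{BN,Fr,Na}, which are collected in \cite[Sections 1.1 and 2.2]{HRS}. There are a non-random $\rho\ge0$ and a non-random continuous function $\gamma$, constant on $[0,\rho]$ and strictly increasing on $[\rho,\infty)$, with
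\begin{equation}\label{gam}
(m-1)\mathrm{ei}\le\gamma(\lambda)-\lambda^2/2\le(m-1)\mathrm{es}.
\end{equation}
For each $\lambda>\rho$ there is, $\P$-a.s., a positive function $\psi_\lambda$ such that
$$\tfrac12\psi_\lambda''+(m-1)\xi\psi_\lambda=\gamma(\lambda)\psi_\lambda,\qquad \psi_\lambda(0)=1,\qquad \lim_{|x|\to\infty}x^{-1}\ln\psi_\lambda(x)=\lambda .$$
Let $v^*:=\min_{\lambda>0}\gamma(\lambda)/\lambda$ and let $\lambda^*$ be the minimizer. Our velocity condition is

\begin{itemize}
\item[{\bf(H2)}] $\lambda^*>\rho$.
\end{itemize}

By \eqref{gam}, it follows from the condition $\gamma(\lambda^*)>(m-1)\mathrm{es}$ of \cite{HRS}. Put $\psi:=\psi_{\lambda^*}$. As in \cite{HRS}, the front of the linearized equation is
$$V_t:=\sup\{x:\ \ln\psi(x)=\gamma(\lambda^*)t\},$$
so that $V_t/t\to v^*$ a.s. Finally, let $\mathcal F_x:=\sigma(\xi(y):y\le x)$, $\mathcal F^x:=\sigma(\xi(y):y\ge x)$ and
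$$\alpha(r):=\sup|\P(A\cap A')-\P(A)\P(A')|,\qquad \varphi(r):=\sup|\P(A'|A)-\P(A')|,$$
the suprema being over $A\in\mathcal F_0$ with $\P(A)>0$ and $A'\in\mathcal F^r$. We use one of two mixing conditions.

\begin{itemize}
\item[{\bf(H3)}] $\int_0^\infty\alpha(r)\dd r<\infty$.
\item[{\bf(H3$'$)}] $\int_0^\infty\varphi(r)\dd r<\infty$.
\end{itemize}

In \cite{HRS} it is assumed that $\sum k^2p_k<\infty$ and that $\xi$ is $\psi$-mixing with a summable rate. The latter implies {\bf(H3$'$)}, which implies {\bf(H3)}. It is proved there that $V_t-M_t=O(\ln t)$ a.s., and hence that $M_t-v^*t$ satisfies an annealed invariance principle. Later, \v{C}ern\'y, Drewitz and Oswald \cite{CDO} proved that $M_t$ is tight around its quenched median. For branching random walk, Kriechbaum \cite{Kr} proved annealed tightness around a centering given by a barrier probability, and \v{C}ern\'y and Dalessi \cite{CDa} proved quenched tightness without a velocity condition. All these works assume finite offspring variance and an i.i.d.\ or $\psi$-mixing environment.

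Without a second moment, the logarithmic bound cannot be expected to hold. In a homogeneous medium, Bouin, Henderson and Ryzhik \cite{BHR} and Bouin and Henderson \cite{BH} showed that F-KPP nonlinearities with a logarithmic singularity at zero can delay the front by a power of $t$. In our setting the delay may be almost linear. We show that it is nevertheless non-random up to $o(\sqrt t)$.

\subsection{Main results}

The delay $d(t)$ below is defined in \eqref{defd}. It is non-random, non-negative and concave, and $d(t)=o(t)$.

\begin{thrm}\label{T1}
Suppose that {\bf(H1)}, {\bf(H2)} and {\bf(H3)} hold. Under $\P\times\PP_0^\xi$, as $n\to\infty$:

(i) $n^{-1/2}\sup_{t\le n}|V_t-M_t-d(t)|\to0$ in probability.

(ii) The processes
$$t\mapsto\frac{M_{nt}-v^*nt+d(nt)}{\sqrt n}$$
converge weakly in $C[0,\infty)$ to $\sigma B$, where $B$ is a standard Brownian motion and
$$\sigma^2:=\frac{v^*}{(\lambda^*)^2}\lim_{x\to\infty}\frac1x\,\E\big(\ln\psi(x)-\lambda^*x\big)^2\in[0,\infty).$$
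\end{thrm}

\begin{thrm}\label{T2}
Suppose that {\bf(H1)}, {\bf(H2)} and {\bf(H3$'$)} hold. For some non-random $\Gamma<\infty$,
$$\limsup_{t\to\infty}\frac{|V_t-M_t-d(t)|}{\ln t+\sqrt{d(t)\ln t}}\le\Gamma,\qquad \P\times\PP^\xi_0\mbox{-a.s.}$$
\end{thrm}

The size of the delay is determined by the tail
$$\chi(y):=\sum_{k>e^y}kp_k,\qquad y\ge0 .$$

\begin{prop}\label{P3}
Under {\bf(H1)} and {\bf(H2)}, with the positive constants $K_1,K_2$ of \eqref{K12},
$$d(t)=(1+o(1))\inf_{a>0}\Big\{K_1at+K_2\int_0^\infty\sqrt{(\chi(y)-a)^+}\dd y\Big\}+O(1),\qquad t\to\infty .$$
\end{prop}

This gives the exact range of offspring laws for which the two conclusions of \cite{HRS} hold.

\begin{cor}\label{C4}
Suppose that {\bf(H1)}, {\bf(H2)} and {\bf(H3)} hold.

(i) The processes $(M_{nt}-v^*nt)/\sqrt n$ converge weakly to $\sigma B$ if and only if $y^{2/3}\chi(y)\to0$. If $y^{2/3}\chi(y)\to\kappa\in(0,\infty)$, they converge weakly to $\sigma B_t-2\kappa^{3/4}\sqrt{K_1K_2t}$.

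(ii) Under {\bf(H3$'$)}, $V_t-M_t=O(\ln t)$ a.s.\ if and only if $\int_0^y\sqrt{\chi(x)}\dd x=O(\ln y)$.
\end{cor}

For example, let $p_k\asymp k^{-2}(\ln k)^{-1-q}$ with $q>0$. The logarithmic bound holds exactly when $q\ge2$. The linear centering is valid exactly when $q>2/3$, a range that includes laws with $\sum(k\ln k)p_k=\infty$.

Our last result shows that {\bf(H3)} cannot be replaced by any slower rate.

\begin{thrm}\label{T5}
Let $\alpha_0:[0,\infty)\to(0,1]$ be non-increasing with $\int_0^\infty\alpha_0=\infty$, and let $p_2=1$. There is an environment satisfying {\bf(H1)}, {\bf(H2)} and $\alpha=O(\alpha_0)$ such that, for every non-random function $f$, the sequence $n^{-1/2}\sup_{t\le n}|M_t-f(t)|$ is not tight under $\P\times\PP^\xi_0$.
\end{thrm}

We do not treat the case $\lambda^*=\rho$, and we do not identify the coefficient of $\ln t$.

The idea of the proof is as follows. A particle that has probability $e^{-y}$ of producing an extremal descendant gains little from having more than $e^y$ children. Its mean offspring number is therefore effectively reduced by about $\chi(y)$. This leads to a two-parameter family of eigenfunctions, with parameters that change along the path. For both bounds on the first passage time we make the parameters move monotonically along one curve. An integration by parts then shows that the environment has nearly the same effect as it has on $\ln\psi$. No second moment computation is needed.

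Exponential tilting of hitting times is taken from \cite{Fr,CD,DS,HRS}, and first passage times are also the main object in \cite{Kr}. Dyadic blocks are used to stay above a random barrier in \cite{CD,HRS}. A variational description of algebraic delays appears in \cite{BH}. Our use of running maxima is modelled on Az\'ema and Yor \cite{AY}, and Theorem \ref{T5} uses the perturbation method of Chatterjee \cite{Ch}.

\section{Preliminaries}

From now on {\bf(H1)} and {\bf(H2)} are in force, and a $\P$-null set of environments is discarded. The letters $c,C$ denote positive non-random constants that depend only on $\P$ and $(p_k)$ and may change from line to line.

\subsection{A two-parameter family of eigenfunctions}

Put $s^*:=1/v^*$, $z^*:=1/\gamma(\lambda^*)$ and $\theta^*:=(z^*,0)$. For $\theta=(z,a)$, the logarithmic derivative of an eigenfunction with potential $(m-1-a)\xi$ and eigenvalue $\eta:=1/z$ solves
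\begin{equation}\label{ric}
\tfrac12(b'+b^2)+(m-1-a)\xi=1/z\quad\mbox{on }\R .
\end{equation}

\begin{lemma}\label{Lb}
There is a non-random $r_1>0$ such that, for complex $\theta$ with $|z-z^*|,|a|<2r_1$, equation \eqref{ric} has a solution $b(x;\theta)$ that is holomorphic in $\theta$, real for real $\theta$ and equal to $\psi'/\psi$ at $\theta^*$. Moreover:

(i) $|b|\le C$, and $\mathrm{Re}\int_y^xb(v;\theta)\dd v\ge c(x-y)-C$ for $y\le x$.

(ii) For $\ell\ge1$, $b(x;\theta)$ is within $Ce^{-c\ell}$ of a fixed measurable function of $\theta$ and $(\xi(x-y))_{0\le y\le\ell}$, holomorphic in $\theta$. In particular $b(\cdot;\theta)$ is stationary and $(\mathcal F_x)$-adapted.

(iii) For real $\theta$, the derivatives $b_\eta$, $b_a$ and $-b_{\eta\eta}$ take values in $[c,C]$.
\end{lemma}

\begin{pf}
For $\lambda>\rho$, the function $b=\psi_\lambda'/\psi_\lambda$ satisfies $b'\le2\gamma(\lambda)-b^2$ on $\R$. Hence $b^2\le2\gamma(\lambda)$, since otherwise $b$ would blow up at a finite point.

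Fix $\lambda_1\in(\rho,\lambda^*)$. Put $b^*=\psi'/\psi$, $b^1=\psi'_{\lambda_1}/\psi_{\lambda_1}$, $f=b^*-b^1$ and $\epsilon_1=2(\gamma(\lambda^*)-\gamma(\lambda_1))>0$. The Wronskian $f\psi\psi_{\lambda_1}$ vanishes at $-\infty$ and has derivative $\epsilon_1\psi\psi_{\lambda_1}$. Thus
$$f(x)=\epsilon_1\int_{-\infty}^xe^{-\int_y^x(b^*+b^1)}\dd y\ge c .$$
Also $f\le C$ and $2b^*\ge b^*+b^1=\epsilon_1/f-(\ln f)'$. Integrating gives (i) at $\theta^*$.

Consequently $\mathcal Gk(x):=\int_{-\infty}^xe^{-2\int_y^xb^*}k(y)\dd y$ has norm at most $C$ on $C_b(\R;\mathbb C)$. For $\theta$ near $\theta^*$, the map
$$k\mapsto\mathcal G\big(2/z-2/z^*+2a\xi-k^2\big)$$
is a contraction of a small ball. Its fixed point satisfies $\|k\|_\infty\le C|\theta-\theta^*|$. As the uniform limit of the iterates of $0$, it is holomorphic in $\theta$ and real for real $\theta$. Then $b:=b^*+k$ solves \eqref{ric}, and (i) holds if $r_1$ is small.

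For (ii), put $\phi(y)=\exp\int_{x-\ell}^yb$ and $\hat\phi(y)=\phi(y)\int_{x-\ell}^y\phi^{-2}$. The function $\hat\phi$ solves the linear eigenvalue equation with value $0$ and derivative $1$ at $x-\ell$. So $\hat\phi'(x)/\hat\phi(x)$ depends only on $\theta$ and on $\xi$ in $[x-\ell,x]$. We have
$$\frac{\hat\phi'(x)}{\hat\phi(x)}-b(x;\theta)=\phi(x)^{-2}\Big/\int_{x-\ell}^x\phi^{-2}.$$
By (i), the numerator is $O(e^{-c\ell})$. The denominator is at least $c$ at $\theta^*$, and it changes by at most $C|\theta-\theta^*|$, uniformly in $\ell\ge1$. Decreasing $r_1$ gives (ii).

After decreasing $r_1$ again, $b_\eta$, $b_a$ and $-b_{\eta\eta}$ are bounded by Cauchy's estimates. They solve $k'+2bk=2f$ with $f=1$, $\xi$ and $b_\eta^2$ respectively. The only bounded solution is $2\int_{-\infty}^xe^{-2\int_y^xb}f(y)\dd y$, so (iii) follows from (i).
\end{pf}

Define
$$S(\theta):=z\,\E b(0;\theta),\qquad w(x;\theta):=zb(x;\theta)-S(\theta),\qquad W(x;\theta):=\int_0^xw(y;\theta)\dd y .$$
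For $\lambda$ near $\lambda^*$ and $\theta=(1/\gamma(\lambda),0)$, the Wronskian of $\psi_\lambda$ and $\exp\int_0^xb$ is constant and vanishes at $-\infty$. The two functions therefore coincide. By the ergodic theorem, $S(\theta)=\lambda/\gamma(\lambda)\le s^*$, with equality at $\lambda^*$. Since $S_{zz}=\eta^3\E b_{\eta\eta}$, we obtain
$$S(\theta^*)=s^*,\qquad S_z(\theta^*)=0,\qquad \kappa_1:=S_a(\theta^*)>0,\qquad \kappa_2:=-S_{zz}(\theta^*)>0 .$$
Set
\begin{equation}\label{K12}
K_1:=\kappa_1(v^*)^2,\qquad K_2:=2v^*\sqrt{2\kappa_1/\kappa_2}.
\end{equation}
We abbreviate $W(x):=W(x;\theta^*)$ and put
$$\Psi(x):=z^*\ln\psi(x)=s^*x+W(x).$$
Then $|\Psi'|\le C$ and $\Psi(V_t)=t$.

\subsection{The centering}

For $u\in[0,1]$ let
$$g(u):=\sum_kp_k\sum_{j=0}^{k-1}\big(1-(1-u)^j\big).$$
This function is continuous and strictly increasing, and $g(0)=0$. The F-KPP nonlinearity is $1-u-\sum_kp_k(1-u)^k=u(m-1-g(u))$.

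By the implicit function theorem, near $(\theta^*,s^*)$ the equation $S(z,a)=s$ defines $a$ as a smooth function of $(z,s)$. At $(z^*,s^*)$ this function has $a_z=0$, $a_{zz}=\kappa_2/\kappa_1$ and $a_s=1/\kappa_1$. Choose first $r_0\le r_1/4$ and then $a_0\le\min(r_0,g(1/2))$ small enough, and put
$$\Theta:=[z^*-r_0,z^*+r_0]\times[0,a_0],\qquad \bar s:=\max_\Theta S .$$
For $s\in[s^*,\bar s]$, the set $\{S=s\}\cap\Theta$ is then a uniformly convex arc with both ends on the side $a=a_0$. It is a single point when $s=\bar s$. Let $(\hat z(s),\hat a(s))$ be its lowest point. The map $\hat a$ is a smooth increasing bijection onto $[0,a_0]$, and $\hat a'(s^*)=1/\kappa_1$.

At height $a\in[\hat a(s),a_0]$ the arc has abscissae $z_-(a,s)\le\hat z(s)\le z_+(a,s)$. On the arc, $-S_z$ has the sign and the order of magnitude of $z-\hat z(s)$. Also $S\le s^*-c(z-z^*)^2+Ca$ on $\Theta$. Hence, on each arc,
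\begin{equation}\label{arc}
|z-z^*|\le C\sqrt a,\qquad a\le C(s-s^*)-C(z-\hat z(s))S_z(z,a).
\end{equation}
We call a path $\theta_r=(z_r,a_r)$, $0\le r\le T$, \emph{admissible at level $s$} if it is continuous, stays on this arc, and $z_r$ is non-increasing. Such a path satisfies $|\mathrm d\theta_r|\le C|\mathrm dz_r|$, so its total variation is at most $C$.

Define $y_*\ge\ln2$ by $g(e^{-y_*})=a_0$. For $y\ge0$ put $h(y):=g(e^{-y_*-y})$, and let
$$A(s):=\int_{\{y\ge0:\ h(y)>\hat a(s)\}}(z_+-z_-)(h(y),s)\dd y .$$
Then $A(s)<\infty$ for $s>s^*$, and $A(\bar s)=0$. The delays in time and in space are
\begin{equation}\label{defd}
\Delta(x):=\inf_{s^*<s\le\bar s}\{(s-s^*)x+A(s)\},\qquad d(t):=\inf_{s^*<s\le\bar s}\Big\{\Big(v^*-\frac1s\Big)t+\frac{A(s)}s\Big\}.
\end{equation}
Both are concave, non-decreasing, Lipschitz and sublinear on $[0,\infty)$, and vanish at $0$. The point $x_t:=v^*t-d(t)=\sup_s(t-A(s))/s$ satisfies
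\begin{equation}\label{xt}
s^*x_t+\Delta(x_t)=t,\qquad\mbox{that is,}\qquad \Delta(x_t)=s^*d(t).
\end{equation}

\begin{lemma}\label{Lplan}
For each $n\ge1$ there are a path $(\theta_x)_{0\le x\le n}$, admissible at some level $s$, and a function $y\ge0$ with $y(0)=y(n)=0$, such that $a_x=h(y(x))$, $y'(x)=-S_z(\theta_x)$ and
$$sn+\int_0^nz_xy'(x)\dd x=s^*n+\Delta(n),\qquad \int_0^na_x\dd x\le C\Delta(n).$$
\end{lemma}

\begin{pf}
The function $A:[s^*,\bar s]\to[0,\infty]$ is non-increasing, and it is right-continuous by monotone convergence. So $sn+A(s)$ attains its infimum $s^*n+\Delta(n)$ at some $s\in[s^*,\bar s]$. Let $L:=\sup\{y\ge0:h(y)\ge\hat a(s)\}$. If $s=\bar s$, then $L=0$. Otherwise $A(s)-A(s+\delta)\le n\delta$ for small $\delta>0$. Since $\partial_sz_\pm=1/S_z$, Fatou's lemma gives
$$\ell_++\ell_-\le n,\qquad\mbox{where}\quad \ell_\pm:=\int_0^L\frac{\mathrm dy}{|S_z(z_\pm(h(y),s),h(y))|}.$$
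In particular $L<\infty$.

On $[0,\ell_+]$ let $y$ increase from $0$ to $L$ with speed $|S_z|$, and take $z=z_+(h(y),s)$. On $[\ell_+,n-\ell_-]$ take $y=L$ and $z=\hat z(s)$, where $S_z=0$. On $[n-\ell_-,n]$ let $y$ decrease to $0$ with speed $|S_z|$, and take $z=z_-(h(y),s)$. This path is admissible, and $\int zy'=\int(z-\hat z(s))y'=A(s)$. By \eqref{arc}, $\int a\le C(s-s^*)n+CA(s)=C\Delta(n)$.
\end{pf}

\subsection{Fluctuations of the environment}

A \emph{gauge} is a continuous, concave, non-decreasing function $\omega:[0,\infty)\to[0,\infty)$ with finite energy $\En(\omega):=\int_0^\infty(\omega')^2$. It satisfies $\omega(\ell)\le\omega(0)+\sqrt{\ell\En(\omega)}$. For $D>0$ and $o_0,\dots,o_J\ge0$, the function
\begin{equation}\label{dy}
\omega(\ell)=o_0+\sum_{j=1}^Jo_j\min\Big(1,\frac{\ell}{2^{j-1}D}\Big)
\end{equation}
is a gauge. It is at least $o_0+\dots+o_j$ for $\ell\ge2^{j-1}D$, and
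\begin{equation}\label{dyE}
\En(\omega)=\frac2D\sum_{i,j=1}^J\frac{o_i}{2^{i/2}}\frac{o_j}{2^{j/2}}2^{-|i-j|/2}\le C\sum_{j=1}^J\frac{o_j^2}{2^jD}.
\end{equation}

Let $(\theta_r)_{r\le T}$ be admissible. Suppose that $\Phi(r,\theta)$ and its $\theta$-gradient $\nabla\Phi$ are continuous on $[0,T]\times\Theta$. Define
$$\mathcal I[\Phi]:=\Phi(T,\theta_T)-\Phi(0,\theta_0)-\int_0^T\nabla\Phi(r,\theta_r)\cdot\mathrm d\theta_r .$$
If $\Phi(r,\theta)=\int_0^r\phi(v,\theta)\dd v$, with $\phi$ and $\nabla\phi$ dominated by an integrable function of $v$, then Fubini's theorem gives $\mathcal I[\Phi]=\int_0^T\phi(v,\theta_v)\dd v$. Write $r^\sharp:=\min(r,T-r)$.

\begin{lemma}\label{Lnoise}
Let $\omega$ be a gauge and put $K:=\omega(0)+\big(\En(\omega)\int_0^Ta_r\dd r\big)^{1/2}$. Then $\int_0^T\omega(r^\sharp)|\mathrm d\theta_r|\le CK$. If moreover, for all $r$ and $\theta$,
$$|\nabla\Phi(r,\theta)-\nabla\Phi(0,\theta)|\le\omega(r),\qquad|\nabla\Phi(r,\theta)-\nabla\Phi(T,\theta)|\le\omega(T-r),$$
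then $|\mathcal I[\Phi]-\Phi(T,\theta^*)+\Phi(0,\theta^*)|\le CK$.
\end{lemma}

\begin{pf}
For $\ell\le T/2$ put $v(\ell):=|\theta_{T/2}-\theta^*|+\int_\ell^{T-\ell}|\mathrm d\theta_r|$. By \eqref{arc} and the monotonicity of $z$, we have $v(\ell)\le C(\sqrt{a_\ell}+\sqrt{a_{T-\ell}})$. Fubini's theorem and the Cauchy--Schwarz inequality give
$$\omega(T/2)|\theta_{T/2}-\theta^*|+\int_0^T\omega(r^\sharp)|\mathrm d\theta_r|=\omega(0)v(0)+\int_0^{T/2}\omega'(\ell)v(\ell)\dd\ell\le CK .$$
Next, with $\bar r=0$ for $r\le T/2$ and $\bar r=T$ otherwise, the chain rule gives
$$\mathcal I[\Phi]=\Phi(T,\theta_{T/2})-\Phi(0,\theta_{T/2})-\int_0^T\big(\nabla\Phi(r,\theta_r)-\nabla\Phi(\bar r,\theta_r)\big)\cdot\mathrm d\theta_r .$$
The integrand is bounded by $\omega(r^\sharp)$. Replacing $\theta_{T/2}$ by $\theta^*$ costs at most $2\omega(T/2)|\theta_{T/2}-\theta^*|$.
\end{pf}

Expand
$$W(x;\theta)=\sum_{i,j\ge0}W_{ij}(x)\Big(\frac{z-z^*}{r_1}\Big)^i\Big(\frac a{r_1}\Big)^j .$$
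By Cauchy's formula, the derivatives $W_{ij}'$ are real, stationary, centered and adapted. They are bounded by $C$ and have the approximation property of Lemma \ref{Lb}(ii), uniformly in $i,j$. For an interval $I$ put
\begin{equation}\label{osc}
\osc(I):=\sum_{i,j\ge0}2^{-i-j-2}\sup_{x,x'\in I}|W_{ij}(x)-W_{ij}(x')| .
\end{equation}
This is subadditive over adjacent intervals, and $\osc(I)\le C|I|$. Since $r_0,a_0\le r_1/4$, for $x,x'\in I$ the function $W(x;\cdot)-W(x';\cdot)$ and its first two derivatives are bounded on $\Theta$ by $C\,\osc(I)$.

Let $\Gamma_0\ge1$ be the non-random constant fixed after \eqref{Bloc} below. An \emph{envelope for $n$} is a gauge $\omega$ with
$$\omega(\ell)\ge1+\sqrt\ell+\osc[-\ell,\ell]+\osc[n-\ell,n],\qquad 0\le\ell\le\Gamma_0n .$$
Mixing enters our proofs only through the next lemma.

\begin{lemma}\label{Lenv}
(i) Under {\bf(H3)}, $\sigma_W^2:=\lim x^{-1}\E W(x)^2$ exists and is finite, and $W(N\cdot)/\sqrt N$ converges weakly to $\sigma_WB$. For each $\epsilon>0$ there is $K_\epsilon<\infty$ such that, for large $N$, with probability at least $1-\epsilon$ all $n\le N$ have an envelope with $\omega(0)\le\epsilon\sqrt N$ and $\En(\omega)\le K_\epsilon$.

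(ii) Under {\bf(H3$'$)}, a.s.\ every large $n$ has an envelope with $\omega(0)+\En(\omega)\le C\ln n$.

(iii) If $\alpha(r)=O(1/r)$, every $n\ge2$ has an envelope with $\omega(0)\le C$ and $\E\En(\omega)\le C\ln^2n$.
\end{lemma}

\begin{pf}
We use Proposition 1 and Theorem 1 of Dedecker and Rio \cite{DR}. Let $(X_k)$ be stationary, ergodic, centered, square integrable and adapted to a stationary filtration $(\mathcal F_k)$. Put $\pi_k=\E|X_0\E(X_k|\mathcal F_0)|$. Then
$$\E\max_{k\le n}(X_1+\dots+X_k)^2\le16n\sum_{k=0}^{n-1}\pi_k .$$
If $\sum\pi_k<\infty$, the partial sums satisfy Donsker's theorem with variance $\lim n^{-1}\E(X_1+\dots+X_n)^2$.

Take $X_k=W_{ij}(k)-W_{ij}(k-1)$. This sequence is ergodic when $\alpha(r)\to0$. Lemma \ref{Lb}(ii) with $\ell=k/2$ gives, uniformly in $i,j$,
$$\pi_k\le C(\alpha(k/4)+e^{-ck}),\qquad\|\E(X_k|\mathcal F_0)\|_\infty\le C(\varphi(k/4)+e^{-ck}).$$
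Thus, for $|I|\ge1$, each supremum in \eqref{osc}, and hence $\osc(I)$, has second moment at most
\begin{equation}\label{mom}
C|I|\Big(1+\int_0^{|I|}\alpha\Big).
\end{equation}

(i) Each $W_{ij}$, and in particular $W=W_{00}$, satisfies Donsker's theorem. Apply tightness to finitely many terms of \eqref{osc}, and \eqref{mom} to the others. This gives $\delta>0$ such that, for large $N$, with probability at least $1-\epsilon$, $\osc(I)\le\epsilon\sqrt N/4$ for all $I\subset[-\Gamma_0N,\Gamma_0N]$ with $|I|\le\delta N$. By subadditivity, $\omega(\ell)=\epsilon\sqrt N+K\min(\ell,\Gamma_0N)/\sqrt N$ is then an envelope for all $n\le N$, provided $K=K(\epsilon,\delta)$ is large. Its energy is $K^2\Gamma_0$.

(ii) and (iii). Use \eqref{dy} with $D=1$, $J=\lceil\log_2(\Gamma_0n)\rceil$, $o_0=C$ and
$$o_j=2^{j/2}+\osc(I_j)+\osc(-I_j)+\osc(n-I_j),\qquad I_j=[2^{j-1},2^j].$$
This is an envelope for $n$, and (iii) follows from \eqref{dyE} and \eqref{mom}.

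Under {\bf(H3$'$)}, $W_{ij}(k)+\sum_{l>k}\E(X_l|\mathcal F_k)$ has bounded martingale increments and is within $C$ of $W_{ij}(k)$. The maximal Azuma--Hoeffding inequality and Jensen's inequality yield
$$\E\big(\exp\{c\,\osc[k,l]^2/(l-k)\}\,\big|\,\mathcal F_k\big)\le C\qquad\mbox{for integers }k<l .$$
Since $\osc[k,l]$ is $\mathcal F_l$-measurable, successive conditioning gives $\E\exp\{c\sum_{j\le J}2^{-j}\osc(I_j)^2\}\le C^J$. The same holds for the families $(-I_j)$ and $(n-I_j)$. Hence $\P(\En(\omega)>C\ln n)\le n^{-2}$ for a large $C$, and the Borel--Cantelli lemma gives (ii).
\end{pf}

\section{Proof of the main results}

Let $\tau_n:=\inf\{t:M_t\ge n\}$. For fixed $n\ge1$, put $u(t,x):=\PP_x^\xi(\tau_n\le t)$. The usual decomposition at the first branching time shows that $u$ is the bounded solution of
\begin{equation}\label{kpp}
u_t=\tfrac12u_{xx}+\xi(x)(m-1-g(u))u\quad(t>0,\ x<n),\qquad u(t,n)=1,\quad u(0,x)=0 .
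\end{equation}
The nonlinearity is Lipschitz because $m<\infty$, and $\xi$ is H\"older. So $u$ is a classical solution, continuous up to the boundary except at $(0,n)$. It is positive for $t>0$. Let $t_n$ be the first time at which $u(t,0)=1/2$.

We shall use the following two estimates, proved in the Appendix:
\begin{equation}\label{conc}
\PP_0^\xi(|\tau_n-t_n|\ge r)\le Ce^{-cr},\qquad \PP^\xi_x\Big(\inf_{t\ge0}M_t<x-r\Big)\le Ce^{-cr},\qquad r\ge0 .
\end{equation}
The main step is a quenched estimate that needs no mixing. Its proof is given in Subsection \ref{Skey}.

\begin{prop}\label{Pkey}
Let $n\ge2$, let $\omega$ be an envelope for $n$, and put $D=1+\Delta(n)$ and $\En=\En(\omega)$. Then
$$|t_n-\Psi(n)-\Delta(n)|\le C\mathcal R,\qquad \mathcal R:=\ln n+\omega(0)+\En+\sqrt{D\En}+\sqrt{D\ln(2+n/D)} .$$
\end{prop}

To pass from times to positions, let $n_t:=\max\{n\ge0:\tau_n\le t\}$ and $\epsilon_t:=t-\Psi(n_t)-\Delta(n_t)$. The second bound in \eqref{conc}, the strong Markov property at $\tau_n$ and the Borel--Cantelli lemma give
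\begin{equation}\label{Mn}
|M_t-n_t|\le C\ln n_t\quad\mbox{for all large $t$, a.s.}
\end{equation}
Since $\tau_{n_t}\le t<\tau_{n_t+1}$ and $\Psi,\Delta$ are Lipschitz,
\begin{equation}\label{eps}
|\epsilon_t|\le C+\max_{n\in\{n_t,n_t+1\}}|\tau_n-\Psi(n)-\Delta(n)| .
\end{equation}
Finally, \eqref{xt} and $\Psi(V_t)=t$ give
\begin{align}
s^*|n_t-x_t|&\le|W(n_t)|+|\epsilon_t|,\label{inv1}\\
s^*(V_t-n_t-d(t))&=\Delta(n_t)-\Delta(x_t)+W(n_t)-W(V_t)+\epsilon_t .\label{inv2}
\end{align}

\subsection{Proof of Theorem \ref{T1}}

The symbols $o_P$ and $O_P$ refer to the annealed law. The function $D\ln(2+n/D)$ increases in both $D$ and $n$, and $\Delta(N)=o(N)$. On the event of Lemma \ref{Lenv}(i) we therefore have $\mathcal R\le(\epsilon+o(1))\sqrt N$ for all $2\le n\le N$. Proposition \ref{Pkey}, \eqref{conc} and a union bound give
$$\max_{n\le N}|\tau_n-\Psi(n)-\Delta(n)|=o_P(\sqrt N).$$
In particular $n_N\le2v^*N$ with probability tending to one.

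The following estimates are uniform in $t\le N$. By \eqref{eps}, $\epsilon_t=o_P(\sqrt N)$. By \eqref{inv1}, $n_t-x_t=O_P(\sqrt N)$. As $\Delta$ is subadditive and sublinear,
$$|\Delta(n_t)-\Delta(x_t)|\le\Delta(|n_t-x_t|)=o_P(\sqrt N).$$
Both $n_t$ and $V_t$ equal $v^*t+o_P(N)$. By the tightness of $W(N\cdot)/\sqrt N$ in $C[0,\infty)$, both $W(n_t)$ and $W(V_t)$ equal $W(v^*t)+o_P(\sqrt N)$. Now \eqref{inv2} and \eqref{Mn} prove (i).

Since $V_t=v^*t-v^*W(V_t)$, we also get
$$\sup_{t\le N}|M_t-v^*t+d(t)+v^*W(v^*t)|=o_P(\sqrt N).$$
Lemma \ref{Lenv}(i) yields (ii) with variance $(v^*)^3\sigma_W^2$. This equals $\sigma^2$, because $v^*W(x)=(\ln\psi(x)-\lambda^*x)/\lambda^*$.\hfill$\Box$

\subsection{Proof of Theorem \ref{T2}}

All statements in this proof hold a.s.\ for large $n$ and $t$. By Lemma \ref{Lenv}(ii), Proposition \ref{Pkey} and \eqref{conc},
$$|\tau_n-\Psi(n)-\Delta(n)|\le C\big(\ln n+\sqrt{\Delta(n)\ln n}\big).$$
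Hence $n_t\sim x_t\sim V_t\sim v^*t$. Concavity and \eqref{xt} give $\Delta(n_t+1)\le Cd(t)$. So $|\epsilon_t|\le Cr_t$, where $r_t:=\ln t+\sqrt{d(t)\ln t}$.

For $0\le x'\le x$ and $v^*t/2\le x\le2v^*t$, the envelope for $\lceil x\rceil$ gives
$$|W(x)-W(x')|\le C\big(\ln t+\sqrt{(x-x')\ln t}\big).$$
By \eqref{inv1}, $|n_t-x_t|\le C\sqrt{t\ln t}$. By concavity again,
$$|\Delta(n_t)-\Delta(x_t)|\le C\frac{d(t)}t\sqrt{t\ln t}\le Cr_t .$$
Put $X:=|V_t-n_t-d(t)|$. Then \eqref{inv2} gives $X\le Cr_t+C\sqrt{(X+d(t))\ln t}$, and so $X\le Cr_t$. We conclude by \eqref{Mn}.\hfill$\Box$

\subsection{Proofs of Proposition \ref{P3} and Corollary \ref{C4}}

For $f=h$ or $f=\chi$, put
$$J_f(a):=\int_0^\infty\sqrt{(f(y)-a)^+}\dd y,\qquad d_f(t):=\inf_{a>0}\{K_1at+K_2J_f(a)\}.$$

\noindent\textbf{Proof of Proposition \ref{P3}:}
Fix $\epsilon\in(0,1)$. As $s\downarrow s^*$ we have $v^*-1/s\sim K_1\hat a(s)$. By Taylor's formula, as $a\downarrow0$ and uniformly over $s$ with $\hat a(s)<a$,
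$$(z_+-z_-)(a,s)\sim2\sqrt{2\kappa_1(a-\hat a(s))/\kappa_2}.$$
A bounded range of $y$ contributes $O(1)$ to $A$ and to $J_h$. Hence, for $s$ near $s^*$,
$$|A(s)/s-K_2J_h(\hat a(s))|\le\epsilon K_2J_h(\hat a(s))+C_\epsilon .$$
Both $d$ and $d_h$ are sublinear, so for large $t$ their infima may be restricted to $s$ near $s^*$ and to $a$ near $0$. It follows that $|d-d_h|\le\epsilon d_h+C_\epsilon$.

The inner sum in the definition of $g(u)$ lies between $(k-1/u)^+$ and $k\min(1,ku)$. Therefore
$$(1-\epsilon)\chi(y+y_*-\ln\epsilon)\le h(y)\le\chi((1-\epsilon)y)+me^{-\epsilon y}.$$
This gives $J_h(a)\le(1-\epsilon)^{-1}J_\chi(a)+C_\epsilon$ and $J_h((1-\epsilon)a)\ge(1-\epsilon)J_\chi(a)-C_\epsilon$. Thus
$$(1-\epsilon)d_\chi-C_\epsilon\le d_h\le(1-\epsilon)^{-1}d_\chi+C_\epsilon .$$
As $\epsilon$ is arbitrary, the proposition follows.\hfill$\Box$

\medskip
\noindent\textbf{Proof of Corollary \ref{C4}:}
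(i) By Theorem \ref{T1} and Proposition \ref{P3}, convergence to $\sigma B$ holds if and only if $d_\chi(t)=o(\sqrt t)$. We have $\int_0^\infty\sqrt{(\kappa y^{-2/3}-a)^+}\dd y=\kappa^{3/2}/a$. So if $y^{2/3}\chi(y)\to\kappa\in[0,\infty)$, then $aJ_\chi(a)\to\kappa^{3/2}$ as $a\downarrow0$, and
$$d_\chi(t)/\sqrt t\to2\kappa^{3/4}\sqrt{K_1K_2}.$$
This proves sufficiency and the second assertion.

For necessity, fix $y$ and put $X=y^{2/3}\chi(y)$. For each $a$, either $a\ge\chi(y)/2$ or $J_\chi(a)\ge y\sqrt{\chi(y)/2}$. At $t=y^{4/3}$ this gives $d_\chi(t)/\sqrt t\ge c\min(X,\sqrt X)$.

(ii) By Theorem \ref{T2} and Proposition \ref{P3}, the logarithmic bound holds if and only if $d_\chi(t)=O(\ln t)$. For all $a>0$ we have $\int_0^y\sqrt\chi\le J_\chi(a)+ay^2+1$. Hence $\int_0^y\sqrt\chi\le Cd_\chi(y^2)+1$, which proves necessity.

Conversely, suppose that $\int_0^y\sqrt\chi=O(\ln y)$. By monotonicity, $\chi(t)\le1/t$ for large $t$. Taking $a=1/t$ gives $d_\chi(t)\le K_1+K_2\int_0^t\sqrt\chi=O(\ln t)$.\hfill$\Box$

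\subsection{Proof of Theorem \ref{T5}}

{\bf Step 1: the environment.}
Put $q_j=\min(\alpha_0(2^{j+1}),2^{-j})$ and $\nu=\sum_{j\ge0}2^{-j}(q_j-q_{j+1})\delta_{2^j}$. Then
$$\int_{\ell\ge2^j}\ell\,\nu(\mathrm d\ell)=q_j,\qquad\int\ell^2\nu(\mathrm d\ell)\ge\frac12\sum_j2^jq_j=\infty .$$
Let $U$ be the union of the intervals $[x,x+\ell]$, where $(x,\ell)$ runs over a Poisson process of intensity $\mathrm dx\,\nu(\mathrm d\ell)$. Set
$$\xi(x):=1+\tfrac1{10}\big(1-\mathrm{dist}(x,U)\big)^+ .$$
Let $r\ge4$. If we delete the intervals that meet both $(-\infty,1]$ and $[r-1,\infty)$, the restrictions of $\xi$ to $(-\infty,0]$ and $[r,\infty)$ become independent. The expected number of such intervals is at most $\int_{\ell\ge r/2}\ell\,\nu(\mathrm d\ell)$. Hence $\alpha(r)\le C\min(\alpha_0(r),1/r)$, and {\bf(H1)} holds.

By \eqref{gam}, $(v^*)^2\le2.2$ and $\lambda^*\ge1/v^*$. So $\gamma(\lambda^*)\ge1+1/4.4>1.1\ge\gamma(\rho)$, and {\bf(H2)} holds. Since $\chi$ has compact support, $d$ and $\Delta$ are bounded. Proposition \ref{Pkey}, Lemma \ref{Lenv}(iii) and \eqref{conc} give
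\begin{equation}\label{ln2}
\tau_n=\Psi(n)+O_P(\ln^2n).
\end{equation}

{\bf Step 2: $(\Psi(n)-c_n)/\sqrt n$ has no tight subsequence, for any non-random $c_n$.}
Put $Q_n=\int_{\ell\le n^{1/4}}\ell^2\nu(\mathrm d\ell)$ and $\delta_n=(nQ_n)^{-1/2}$. Then $Q_n\to\infty$ and $Q_n\le n^{1/4}$. Add an independent Poisson process of intensity $\delta_n\ell\dd x\,\nu(\mathrm d\ell)$ on $[0,n]\times[1,n^{1/4}]$, and let $\tilde\xi\ge\xi$ be the resulting environment. The law of the enlarged point process has a density with respect to the original law, with second moment $\exp(n\delta_n^2Q_n)=e$. By the Cauchy--Schwarz inequality, tightness for $\Psi$ would imply tightness for the corresponding $\tilde\Psi$, with the same $c_n$. Then $(\Psi(n)-\tilde\Psi(n))/\sqrt n$ would be tight too.

At $\theta^*$, the difference $k=b-\tilde b$ is the bounded solution of $k'+(b+\tilde b)k=2(\tilde\xi-\xi)$. So $k(x)\ge c\int_{x-1}^x(\tilde\xi-\xi)$, and
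$$\Psi(n)-\tilde\Psi(n)\ge cZ,\qquad Z:=\int_0^{n-1}(\tilde\xi-\xi).$$
For $x\in[n/2,n-1]$ we have $\P(\xi(x)=1)\ge c$. Independently, a new interval covers $x$ with probability $1-e^{-\delta_nQ_n}\ge c\delta_nQ_n$. Thus $\E Z\ge c\sqrt{nQ_n}$.

On the other hand, $Z$ is at most the total length of the new intervals. That length has mean $\sqrt{nQ_n}$ and variance at most $n^{1/4}\sqrt{nQ_n}$. By the Paley--Zygmund inequality, $\P(Z\ge c\sqrt{nQ_n})\ge c$. As $Q_n\to\infty$, the claim follows.

{\bf Step 3.}
Suppose that $\sup_{t\le N}|M_t-f(t)|=O_P(\sqrt N)$, and let $n$ be the integer part of $\sup_{t\le N}f(t)$. For large $K$ and $N$, with probability close to one,
$$\tau_{n-\lceil K\sqrt N\rceil}\le N\le\tau_{n+\lceil K\sqrt N\rceil}.$$
By \eqref{ln2} and $|\Psi'|\le C$, it follows that $n\sim v^*N$ and $\Psi(n)=N+O_P(\sqrt N)$. This contradicts Step 2.\hfill$\Box$

\subsection{Proof of Proposition \ref{Pkey}}\label{Skey}

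We fix $\xi$ and $n$ and prove the two inequalities separately.

\begin{lemma}
$t_n\ge\Psi(n)+\Delta(n)-C\mathcal R$.
\end{lemma}

\begin{pf}
Write $t=t_n$ and $H=H_n$. We may assume that $t\le\Psi(n)+\Delta(n)$. Then $t+D\le Cn$.

{\bf Step 1: an identity along the conditioned path.}
For $r\le t\wedge H$ put
$$g_r=g(u(t-r,B_r)),\qquad Z_r=u(t-r,B_r)\exp\int_0^r\xi(B_v)(m-1-g_v)\dd v .$$
By \eqref{kpp}, $Z$ is a bounded $\Pi_0$-martingale. Let $\mathrm d\Q=2Z_{t\wedge H}\,\mathrm d\Pi_0$. Then $H<t$, $\Q$-a.s. Put
$$Y_r=-\ln u(t-r,B_r)-y_*\quad(r\le H),\qquad\beta_r=(u_x/u)(t-r,B_r)\quad(r<H).$$
Thus $Y_0=\ln2-y_*\le0$ and $Y_H=-y_*$.

Under $\Q$, $Z$ has finite quadratic variation and a positive minimum, so $\int_0^H\beta^2<\infty$. By Girsanov's theorem, $\tilde B_r=B_r-\int_0^{r\wedge H}\beta$ is a $\Q$-Brownian motion on $[0,t]$. Define
$$\mathcal L_r=\int_0^{r\wedge H}\big(b(B_v;\theta^*)-\beta_v\big)\dd\tilde B_v,\qquad \mathcal N_r(\theta)=\int_0^rz\big(b(B_v;\theta)-b(B_v;\theta^*)\big)\dd\tilde B_v .$$
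We construct $\mathcal N$ by integrating the Taylor series in $\theta$ term by term. Its coefficients are martingales with uniformly bounded integrands. Define $\osc_{\mathcal N}$ from them as in \eqref{osc}. By Doob's inequality, $\osc_{\mathcal N}(I)$ has second moment at most $C|I|$. In particular, $\mathcal N$ and $\nabla\mathcal N$ are a.s.\ continuous on $[0,t]\times\Theta$.

It\^o's formula, \eqref{kpp} and \eqref{ric} give, with $b=b(B_r;\theta)$,
\begin{align*}
\mathrm dY_r&=-\beta\dd\tilde B-\big(\tfrac12\beta^2-\xi(m-1-g_r)\big)\dd r,\\
\mathrm d\int_0^{B_r}b(x;\theta)\dd x&=b\dd\tilde B+\big(b\beta-\tfrac12b^2+1/z-\xi(m-1-a)\big)\dd r .
\end{align*}
Add these and multiply by $z$. By continuity, a.s.\ for all $r\le H$ and all $\theta\in\Theta$,
\begin{align}
r={}&S(\theta)B_r+z(Y_r-Y_0)+W(B_r;\theta)-z\mathcal L_r-\mathcal N_r(\theta)\nonumber\\
&+z\int_0^r\Big(\tfrac12\big(b(B_v;\theta)-\beta_v\big)^2+\xi(B_v)(g_v-a)\Big)\dd v .\label{id}
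\end{align}

{\bf Step 2: choice of a good path.}
We exclude four events, each of $\Q$-probability at most $1/10$ when the constants are large.

First, $\exp(\mathcal L/2-\langle\mathcal L\rangle/8)$ is a supermartingale, so we may assume $\mathcal L_H\le\langle\mathcal L\rangle_H/4+C$. Then \eqref{id} at $(H,\theta^*)$ and $t\le\Psi(n)+\Delta(n)$ give
\begin{equation}\label{apr}
(t-H)+\langle\mathcal L\rangle_H+\int_0^Hg_r\dd r\le CD .
\end{equation}

Second, by Doob's inequality for $\mathcal L$ stopped when its bracket exceeds $CD$, we may assume $\sup_r|\mathcal L_r|\le C\sqrt D$.

Third, we may assume $|\tilde B_r|\le r+C$ and $|\tilde B_t-\tilde B_r|\le t-r+C$ for all $r\le t$. Since $|\beta|\le C+(b(B;\theta^*)-\beta)^2$, \eqref{apr} yields
\begin{equation}\label{Bloc}
|B_r|\le C(r+D),\qquad 0\le n-B_r\le C(H-r+D),\qquad r\le H .
\end{equation}
Both bounds are at most $\Gamma_0n$ for a non-random $\Gamma_0\ge1$. This fixes $\Gamma_0$; the envelope has not been used so far.

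Fourth, let $J\ge0$ be the least integer with $2^JD\ge t$. Put $\ell_j=\min(t,2^jD)$ and
$$o_j=\osc_{\mathcal N}[0,\ell_j]+\osc_{\mathcal N}[t-\ell_j,t].$$
By Markov's inequality we may assume $\sum_{j=0}^Jo_j^2/(2^jD)\le C\ln(2+n/D)$. The gauge $\omega_{\mathcal N}$ given by \eqref{dy} then satisfies
\begin{equation}\label{omN}
\omega_{\mathcal N}(0)^2+D\En(\omega_{\mathcal N})\le CD\ln(2+n/D).
\end{equation}
Fix one path with all these properties. The rest of the proof is deterministic.

{\bf Step 3: choice of the parameters.}
Let $Y$ attain its maximum at $\hat r$, and let $L=Y_{\hat r}^+$. Put $\hat Y_r=\max_{[0,r]}Y^+$ for $r\le\hat r$, and $\hat Y_r=\max_{[r,H]}Y^+$ for $r\ge\hat r$. Choose $s$ with $\hat a(s)=h(L)$, and set
$$a_r=h(\hat Y_r),\qquad z_r=z_+(a_r,s)\ \ (r\le\hat r),\qquad z_r=z_-(a_r,s)\ \ (r\ge\hat r).$$
This path is admissible at level $s$. Since $\hat Y\ge Y$, we have $a_r\le g_r$. So $\int_0^Ha_r\dd r\le CD$ by \eqref{apr}.

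Apply $\mathcal I$, with $T=H$, to \eqref{id}. The left side gives $H$. The first term on the right gives $sn$, because $S(\theta_r)=s$. The last term is non-negative, because $a_r\le g_r$. The measure $\mathrm dz_r$ is carried by $\{Y=\hat Y\}$, and $\hat Y_0=\hat Y_H=0$. Hence
$$\mathcal I[z(Y-Y_0)]=z_HY_H-z_0Y_0+\int_0^Hz_r\dd\hat Y_r\ge A(s)-C .$$
Also $|\mathcal I[z\mathcal L]|\le C\sup|\mathcal L|\le C\sqrt D$.

By \eqref{Bloc}, Lemma \ref{Lnoise} applies to $W(B_r;\theta)$ with the gauge $C\omega(C(\cdot+D))$. It gives
$$|\mathcal I[W(B;\cdot)]-W(n)|\le C(\omega(0)+\sqrt{D\En}).$$
As $t-H\le CD$, it also applies to $\mathcal N$ with the gauge $C\omega_{\mathcal N}(\cdot+CD)$. Since $\mathcal N(\theta^*)=0$, \eqref{omN} gives $|\mathcal I[\mathcal N]|\le C\sqrt{D\ln(2+n/D)}$. Altogether,
$$t\ge H\ge sn+A(s)+W(n)-C\mathcal R\ge\Psi(n)+\Delta(n)-C\mathcal R .$$
\end{pf}

\begin{lemma}
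$t_n\le\Psi(n)+\Delta(n)+C\mathcal R$.
\end{lemma}

\begin{pf}
Let $\delta\le1$ be a small constant, chosen in Step 2. We may assume $\omega'\le\delta$. Indeed, the gauge with initial value $\omega(0)+\En/\delta$ and derivative $\min(\omega',\delta)$ dominates $\omega$, and it increases $\mathcal R$ by at most a constant factor. Take $\theta_x$, $y(x)$ and $s$ from Lemma \ref{Lplan}, and write $x^\sharp=\min(x,n-x)$.

{\bf Step 1: a lower bound for $u$.}
Let $\tilde\Pi$ be the law under which $B$ starts at $0$ and has drift $b(B_r;\theta_k)$ during $[H_{k-1},H_k)$, for $1\le k\le n$. These hitting times are finite, because by Lemma \ref{Lb}(i) each scale function diverges at $-\infty$. Given a number $G_0$, define
$$G_r=G_{H_{k-1}}+\frac{r-H_{k-1}}{z_k}-\int_{k-1}^{B_r}b(x;\theta_k)\dd x,\qquad H_{k-1}\le r\le H_k .$$
By Lemma \ref{Lb}(i), $G_r\ge G_{H_{k-1}}-C$ on this interval. We claim that, for every $t>0$,
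\begin{equation}\label{low}
e^{y_*+G_0}u(t,0)\ge\tilde\Pi\big(H_n<t,\ G_r\ge y(k)\mbox{ for all $k\le n$ and }r\in[H_{k-1},H_k]\big).
\end{equation}
Put $U_r=e^{y_*+G_r}u(t-r,B_r)$. By It\^o's formula, \eqref{kpp} and \eqref{ric}, its drift during $[H_{k-1},H_k)$ is
$$U_r\,\xi(B_r)\big(g(u(t-r,B_r))-a_k\big).$$
As long as $U_r<1$ and $G_r\ge y(k)$, we have $g(u)\le h(y(k))=a_k$. Stop $U$ when one of these two conditions first fails, or at $t\wedge H_n$. The stopped process is a non-negative supermartingale. On the event in \eqref{low} its final value is at least $1$, since $u(\cdot,n)=1$. This proves \eqref{low}.

{\bf Step 2: following the optimal path.}
Put $\varsigma_k=H_k-H_{k-1}$, $\eta_k=1/z_k$ and $\mu_k(\eta)=\int_{k-1}^kb(x;1/\eta,a_k)\dd x$. For small $|\epsilon|$, the laws of the $k$th passage with eigenvalues $\eta_k-\epsilon$ and $\eta_k$ have Girsanov density $\exp\{\epsilon\varsigma_k+\mu_k(\eta_k-\epsilon)-\mu_k(\eta_k)\}$. The passage time is finite under both laws, so
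$$\ln\tilde\Pi(e^{\epsilon\varsigma_k})=\mu_k(\eta_k)-\mu_k(\eta_k-\epsilon).$$
By the strong Markov property and Lemma \ref{Lb}(iii), the variables $X_k=\eta_k(\varsigma_k-\mu_k'(\eta_k))$ satisfy the hypotheses of Lemma \ref{Ltube} in the Appendix. Let $\Sigma_k=X_1+\dots+X_k$.

Since $\partial_z(zb)=b-\eta b_\eta$,
$$G_{H_k}-G_{H_{k-1}}=X_k-\int_{k-1}^k\big(S_z(\theta_k)+w_z(x;\theta_k)\big)\dd x .$$
Replacing $\theta_k$ by $\theta_x$ in such integrals causes a total error $O(1)$, because $\theta$ has variation at most $C$. Therefore
$$E_k:=G_{H_k}-G_0-y(k)=\Sigma_k-R(k)+O(1),\qquad R(x):=\int_0^xw_z(v;\theta_v)\dd v .$$
Integration by parts gives $|R(x)|\le C\omega(x)$ and $|R(n)-R(x)|\le C\omega(n-x)$.

Put $\omega_0=\omega-\omega(0)$. Choose $\bar R$ with $|\bar R|\le C\omega_0(n)$ and $|R(n)-\bar R|\le C\omega(0)$. By the concavity of $\omega_0$, we have $|R(k)-k\bar R/n|\le C\omega(k^\sharp)$. Let
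$$f_k=k\bar R/n+K\omega_0(k^\sharp),$$
and let $\mathcal A$ be the event of Lemma \ref{Ltube} for this sequence. Since $\omega(\ell)\ge1+\sqrt\ell$, on $\mathcal A$ we have $|E_k-K\omega_0(k^\sharp)|\le C_0\omega(k^\sharp)$, with $C_0$ independent of $K$ and $\delta$. Take $K=C_0$. Then, on $\mathcal A$,
\begin{equation}\label{Ek}
-C\omega(0)\le E_k\le C\omega(k^\sharp),\qquad0\le k\le n .
\end{equation}
The increments of $f$ are at most $C\delta$ in absolute value, and their squares sum to at most $C\En$. For $\delta$ small, Lemma \ref{Ltube} gives $\tilde\Pi(\mathcal A)\ge n^{-C}e^{-C\En}$. Take $G_0$ to be a large constant multiple of $\omega(0)$. By \eqref{Ek} and $|y'|\le C$, the condition on $G$ in \eqref{low} then holds on $\mathcal A$.

{\bf Step 3: the travel time.}
By the definition of $G$,
$$\varsigma_k=z_k(G_{H_k}-G_{H_{k-1}})+s+\int_{k-1}^kw(x;\theta_k)\dd x .$$
Summing by parts and using Lemma \ref{Lplan}, we obtain
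$$H_n=s^*n+\Delta(n)+\int_0^nw(x;\theta_x)\dd x+z_nE_n+\sum_{k=1}^{n-1}(z_k-z_{k+1})E_k+O(1).$$
Recall that $\int_0^na\le CD$. By Lemma \ref{Lnoise}, the integral equals $\mathcal I[W]=W(n)+O(\mathcal R)$. By \eqref{Ek} and the first part of that lemma, on $\mathcal A$ the terms containing $E$ add up to at most
$$C\omega(0)+C\int_0^n\omega(x^\sharp)|\mathrm d\theta_x|\le C\mathcal R .$$
So on $\mathcal A$ we have $H_n<t:=\Psi(n)+\Delta(n)+C\mathcal R$. Now \eqref{low} gives $\PP_0^\xi(\tau_n\le t)\ge e^{-C\mathcal R}$. The first bound in \eqref{conc} then forces $t_n\le t+C\mathcal R$.
\end{pf}

\section{Appendix}

The first lemma is a standard consequence of exponential population growth; compare \cite{CD,DS,Kr}.

\begin{lemma}
The bounds \eqref{conc} hold uniformly in $\xi$, $n$ and $x$.
\end{lemma}

\begin{pf}
At a branching event at $x$ with at least two children, retain two children with probability $\mathrm{ei}/\xi(x)$. In every other case retain one. The retained particles form a homogeneous binary branching Brownian motion of rate $q=(1-p_1)\mathrm{ei}$.

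Let $r\ge1$ and $\epsilon\le1/2$. The retained population at time $\epsilon r$ is geometric with mean $e^{q\epsilon r}$. So it is smaller than $e^{q\epsilon r/2}$ with probability at most $e^{-q\epsilon r/2}$. By a first moment bound, for a large $K$ independent of $\epsilon$, it leaves $[-K\epsilon r,K\epsilon r]$ at that time with probability at most $2e^{-\epsilon r}$.

From any point of this interval, a fixed line of descent hits $0$ within time $r/2$ with probability at least $ce^{-2K^2\epsilon^2r}$. Fix $\epsilon$ so small that this is at least $ce^{-q\epsilon r/4}$. Put $p=\PP^\xi_0(\tau_n\le t)$ for some $t>0$. The branching property and the inequality $(1-x)^N\le1/(Nx)$ give
$$\PP_0^\xi(\tau_n>t+r)\le Ce^{-cr}+Ce^{-q\epsilon r/4}/p\le Ce^{-cr}/p .$$
Taking $t=t_n$, and $t=t_n-r$ when this is positive, proves the first bound.

For the second, restart at each integer time from the rightmost retained descendant of the current particle. The positions so obtained form a random walk. Its steps have positive mean and all exponential moments, so its displacement $D_k$ after $k$ steps satisfies $\mathrm Ee^{-\epsilon D_k}\le e^{-ck}$ for a small $\epsilon>0$. Between integer times, follow one fixed line of descent. Markov's inequality and a union bound show that the probability in question is at most
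$$\sum_{k\ge0}e^{-\epsilon r}e^{-ck}\,\Pi_0\big(e^{-\epsilon\min_{[0,1]}B}\big)\le Ce^{-\epsilon r}.$$
\end{pf}

\begin{lemma}\label{Ltube}
Let $n\ge2$, and let $X_1,\dots,X_n$ be independent and centered, with partial sums $\Sigma_k$. Suppose that $\Lambda_k(\epsilon)=\ln\mathrm Ee^{\epsilon X_k}$ satisfies $c_1\le\Lambda_k''\le1/c_1$ on $[-c_1,c_1]$. There are $\delta_1,C_1>0$, depending only on $c_1$, such that whenever $f_0=0$ and $|f_k-f_{k-1}|\le\delta_1$ for all $k$,
$$\PP\Big(|\Sigma_k-f_k|\le C_1\sqrt{1+k^\sharp}\mbox{ for all }k\le n\Big)\ge n^{-C_1}\exp\Big(-C_1\sum_{k=1}^n(f_k-f_{k-1})^2\Big),$$
where $k^\sharp=\min(k,n-k)$.
\end{lemma}

\begin{pf}
Consider first a block of $N$ consecutive indices and numbers $|v_k|\le2\delta_1$. For $\delta_1$ small there are $\epsilon_k$ with $\Lambda_k'(\epsilon_k)=v_k$ and $|\epsilon_k|\le|v_k|/c_1\le c_1/2$. Put $K=\sqrt{2/c_1}$. Let $\mathcal B$ be the event that all partial sums of $X_k-v_k$ in the block are at most $K\sqrt N$ in absolute value.

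Under the law tilted by $(\epsilon_k)$, Kolmogorov's inequality gives $\mathcal B$ probability at least $1/2$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{blk}
\PP(\mathcal B)\ge\tfrac14\exp\Big(-\sum\big(\Lambda_k(2\epsilon_k)-2\Lambda_k(\epsilon_k)\big)\Big)\ge\tfrac14\exp\Big(-C\sum v_k^2\Big).
\end{equation}

Fix an integer $N_0\ge12K^2/\delta_1^2$. If $n<4N_0$, use a single block. Otherwise cut $\{1,\dots,n\}$ at the points $2^jN_0$ and $n-2^jN_0$, for all $j\ge0$ with $2^jN_0\le n/4$. This gives $O(\ln n)$ blocks, each of length at least $N_0$. Adjacent lengths differ by a factor of at most $12$, and the block containing $k$ has length at most $C(1+k^\sharp)$.

Suppose that at the start of a block of length $N$ the error $E=\Sigma-f$ satisfies $|E|\le K\sqrt{12N}$. This holds for the first block, where $E=0$. Conditionally on the past, apply \eqref{blk} with $v_k=f_k-f_{k-1}-E/N$. On $\mathcal B$ the error is at most $C\sqrt N$ throughout the block. At its end the error is at most $K\sqrt N$, so the condition holds for the next block. Moreover, within the block,
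$$\sum v_k^2\le2\sum(f_k-f_{k-1})^2+24K^2 .$$
Multiplying the bounds \eqref{blk} over all blocks completes the proof.
\end{pf}

\end{document}
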